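\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\g}{\mathfrak g}
\newcommand{\m}{\mathfrak m}
\newcommand{\n}{\mathfrak n}
\newcommand{\w}{\mathfrak w}
\newcommand{\gl}{\mathfrak{gl}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\sgn}{sgn}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{example}{Example}
\numberwithin{equation}{section}

\title[Harish-Chandra modules over generalized Witt algebras]
{A short proof of the classification of simple Harish-Chandra modules
over generalized Witt algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

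\begin{document}

\begin{abstract}
We give a short, self-contained proof of L\"u and Xue's classification of the
simple Harish-Chandra modules over a simple generalized Witt algebra. No earlier
case of the classification is assumed, not even the case of vector fields on the
circle.
\end{abstract}

\maketitle

\noindent{\em Keywords:} generalized Witt algebra, Harish-Chandra module, tensor
module, polynomial identity

\smallskip
\noindent{\em 2020 Math. Subj. Class.:} 17B10, 17B35, 17B65, 17B66, 17B68

\section{Introduction}

Vector spaces and unadorned tensor products are over $\C$, and
$\N=\{1,2,\dots\}$. Fix a vector space $D$ of any dimension and a nonzero
subgroup $G$ of $D^*$. The group algebra $A=\C[G]$ is a domain with basis $t^a$,
$a\in G$, and $d\in D$ acts on it as the derivation $t^a\mapsto a(d)t^a$. The
generalized Witt algebra is $W=W(G,D)=A\otimes D$, with bracket
\begin{equation}\label{bracket}
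[t^ad,t^bd']=t^{a+b}\big(b(d)d'-a(d')d\big).
\end{equation}
We call $(G,D)$ \emph{non-degenerate} if $\bigcap_{a\in G}\Ker a=0$. The
non-degenerate pairs give exactly the simple generalized Witt algebras
$W(G,D,\varphi)$ of \cite{K,DZ}, with $\varphi(a,d)=a(d)$.

O.~Mathieu \cite{Mat} found all simple Harish-Chandra modules over the Virasoro
algebra; for the bounded ones see also C.~Martin and A.~Piard \cite{MP}. The
other algebras with $\dim D=1$ were treated in \cite{M,Su,LZ,GLZ}. For vector
fields on a torus, the unbounded modules were determined by V.~Mazorchuk and
K.~Zhao \cite{MZ}, and the bounded ones by Y.~Billig and V.~Futorny \cite{BF1}.
The general theorem is due to R.~L\"u and Y.~Xue \cite[Theorem 5.12]{LX}. Their
proof, the only one we know, reduces to finitely generated subgroups of $G$ and
glues the answers. It draws on \cite{Mat,M,BF1,BF2,E1,BZ}, on the structure of
Virasoro Verma modules, and on an extension of \cite{MZ}, which in turn rests on
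\cite{LZ}.

The proof given here needs only the PBW theorem, Lie's theorem and highest weight
theory for $\gl_r$. It has two main steps. First, the weight spaces of a bounded
module satisfy a common polynomial identity. By taking commutators we turn this
identity into a linear recurrence, which embeds the module in a tensor module.
Second, for an unbounded module the multiplicity function orders a quotient of
$G$, and its growth forces this quotient to be $\Z$.

Several ingredients come from earlier work. The difference operators in
Lemma~\ref{diff} are the differentiators of \cite{BF1}, and the use of the
recurrence in Theorem~\ref{embed} is adapted from the $A$-cover method of that
paper. There the recurrence is deduced from Mathieu's theorem. We get it from
Lemma~\ref{ideal}, a statement about ideals of $U(W)$. For the Witt algebra,
results of this kind, saying that nonzero ideals or submodules are large, appear
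in \cite{IS,FKK}. The closest is \cite{St}: modulo any nonzero ideal of its
enveloping algebra, the Witt algebra satisfies a standard identity. Standard
identities and Leibniz expansions are also used in \cite{PT}. None of these
results is assumed below. Other borrowed ideas are credited where they occur.

Section~\ref{pre} contains notation and three lemmas on $W$. In
Section~\ref{tensor} we find the simple submodules of tensor modules. In
Section~\ref{bdd} we classify the simple bounded modules, see
Theorems~\ref{embed} and~\ref{bounded}. Section~\ref{hc} deals with unbounded
modules, see Theorems~\ref{hw} and~\ref{hwHC}, and ends with the main theorem,
Theorem~\ref{main}.

\section{Preliminaries}\label{pre}

Non-degeneracy is not assumed in this section.

A $W$-module $M$ is a \emph{weight module} if it is the sum of its
$D$-eigenspaces $M_\mu$, $\mu\in D^*$. Its set of weights is denoted by
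$\Supp M$, and $M_S=\bigoplus_{\mu\in S}M_\mu$ for $S\subset D^*$. It is a
\emph{Harish-Chandra module} if all $\dim M_\mu$ are finite, and \emph{bounded}
if they have a common finite bound. Subquotients of weight modules are weight
modules, and every weight of $M$ is a weight of a simple subquotient. The weights
of a simple module lie in one coset of $G$. A \emph{nontrivial} weight module,
that is, one with $WM\ne0$, has a nonzero weight.

If $a\in G$ and $a(d)=1$, the elements $e_n=t^{na}d$, $n\in\Z$, span a copy
$\w(a,d)$ of the Witt algebra $\w=W(\Z,\C)$, with $[e_i,e_j]=(j-i)e_{i+j}$.

Put $A_k=A^{\otimes k}$, and write $t_i^a$ for $t^a$ in the $i$th factor. Then
$W^{\otimes k}$ is an $A_k$-module. We denote by $\overline\xi\in U(W)$ the image
of $\xi\in W^{\otimes k}$ under multiplication, and we extend $\ad$
multiplicatively to $U(W)$. The algebra $W$ acts diagonally on $A_k$ and
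$W^{\otimes k}$, and for $x\in W$, $F\in A_k$ we have
\begin{equation}\label{leibniz}
x(F)\,\xi=x\cdot(F\xi)-F\,(x\cdot\xi),\qquad
\overline{x\cdot\xi}=[x,\overline\xi].
\end{equation}

\begin{lemma}\label{diff}
Let $a\in G$ and $\delta=t_1^a-t_2^a$.
\begin{itemize}
\item[(1)] The bracket $W^{\otimes2}\to W$ vanishes on $\delta^2W^{\otimes2}$.
\item[(2)] If $\xi\in\delta^3W^{\otimes2}$, then $(\ad\overline\xi)W=0$.
\item[(3)] If $a(d)=1$, $f,g,h\in A$ and $\xi=\delta^2(fd\otimes gd')$, then
\[(\ad\overline\xi)(hd)=-2t^{2a}fgh\,(d'+a(d')d).\]
Here $d'\mapsto d'+a(d')d$ is a bijection of $D$.
\end{itemize}
\end{lemma}

\begin{proof}
Multiplication by $\delta^n$ produces $n$th differences, with step $a$, of the
functions $x\mapsto t^{c-x}d\otimes t^xd'$ on $G$. By \eqref{bracket},
$[t^{c-x}d,t^xd']$ has degree at most $1$ in $x$, while
$[t^{c-x}d,[t^xd',t^bd'']]$ has degree at most $2$, with quadratic part
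$-x(d'')\,t^{b+c}(x(d)d'+x(d')d)$. This gives (1), (2) and the formula in (3).
The last map fixes $\Ker a$ and doubles $d$.
\end{proof}

\begin{lemma}\label{sat}
Let $I\ne0$ and $J$ be ideals of $A$ with $J\,d(I)\subset I$ for all $d\in D$.
Then $J^p\subset I$ for some $p\in\N$.
\end{lemma}

\begin{proof}
Let $I'$ be the ideal of all $f$ such that $J^pf\subset I$ for some $p$. If
$J^pf\subset I$ and $g\in J^{p+1}$, then
$g\,d(f)=d(gf)-d(g)f\in d(JI)+J^pf\subset I$. So $I'$ is nonzero and $D$-stable.
Hence it contains some $t^a$, which is a unit.
\end{proof}

Let $E\subset D^*$ be the linear span of $G$. Let $\gl=E\otimes D$, regarded as a
Lie algebra of operators on $D^*$ by $(a\otimes d)\mu=\mu(d)a$. Let $\m$ be the
ideal of $A$ spanned by the elements $t^a-1$, and put $\g=\m W$. Then
$W=\g\oplus D$, and $(t^a-1)d\mapsto a\otimes d$ is a Lie algebra homomorphism
from $\g$ onto $\gl$. Its kernel is
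\[\n=\m'\otimes D,\qquad\text{where }\m'=\{f\in\m\mid D(f)\subset\m\}.\]
The next lemma has its origin in \cite{E2,B}. The first commutator identity in
its proof is from \cite[Lemma 4.3]{LX}.

\begin{lemma}\label{jets}
The ideal $\n$ kills every finite-dimensional simple $\g$-module $V$.
\end{lemma}

\begin{proof}
Let $\mathfrak k\subset\g$ be the kernel of the action, and let $a\in G$ and
$d\in D$ satisfy $a(d)=1$. As $\dim\m=\infty$, we have $hd\in\mathfrak k$ for
some nonzero $h\in\m$. Lemma~\ref{diff}(3) with $f,g\in\m$ shows that the ideal
$I=\{f\in A\mid fW\subset\mathfrak k\}$ contains $\m^2h$. By \eqref{leibniz}, $I$
is $\g$-stable, so Lemma~\ref{sat} gives $\m^pW\subset\mathfrak k$ for some $p$.
Since $[\n,\n]\subset\m^2W$ and $[\m^iW,\m^iW]\subset\m^{2i-1}W$, the image of
$\n$ is a solvable ideal of $\g/\mathfrak k$. By Lie's theorem it acts on $V$ by
scalars.

It remains to see that $\n\subset[\g,\g]$. For $f,g\in\m$ we have
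\[[t^{-a}fd,t^agd]-[fd,gd]=2fgd,\qquad
[fd,(t^a-1)d]=fd+(t^a-1)(f-d(f))d.\]
The first identity gives $\m^2d\subset[\g,\g]$, and then the second gives
$\m'd\subset[\g,\g]$. The elements $d$ with $a(d)=1$ span $D$.
\end{proof}

\section{Structure of tensor modules}\label{tensor}

For a $\gl$-module $V$ and $\sigma\in D^*$, the \emph{tensor module} is
\[\Gamma(V,\sigma)=\bigoplus_{\mu\in\sigma+G}t^\mu\otimes V,\qquad
t^ad\cdot(t^\mu\otimes v)=t^{\mu+a}\otimes(\mu(d)+a\otimes d)v.\]
In \cite{LX} the Lie algebra $G\otimes_\Z D$ is used in place of $\gl$. The map
$\g\to\gl$ is a composite of surjections $\g\to G\otimes_\Z D\to\gl$, so by
Lemma~\ref{jets} the two algebras have the same finite-dimensional simple
modules.

For the rest of this section $(G,D)$ is non-degenerate.

\begin{lemma}\label{sub}
Let $V$ be a simple $\gl$-module, and let $M=\bigoplus_\mu t^\mu\otimes V_\mu$ be
a nonzero submodule of $\Gamma(V,\sigma)$.
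\begin{itemize}
\item[(1)] If $\mu\ne0$, then $V_\mu$ is stable under $E\otimes\Ker\mu$.
\item[(2)] If $M\ne\Gamma(V,\sigma)$, then
\begin{equation}\label{exceptional}
(a(d)-a\otimes d)(a\otimes d')V=0\qquad(a\in G,\ d,d'\in D).
\end{equation}
\end{itemize}
\end{lemma}

\begin{proof}
Let $a,c\in G$. Applying $(t^{c-na}d)(t^{na}d')$ shows that
\[\big(\mu(d)+c\otimes d+n(a(d)-a\otimes d)\big)\big(\mu(d')+n\,a\otimes d'\big)\]
maps $V_\mu$ into $V_{\mu+c}$ for all $n\in\Z$. Hence so does the coefficient of
each power of $n$. For $c=0$, $\mu(d)=1$ and $\mu(d')=0$, the coefficient of $n$
is $a\otimes d'$. This proves (1). The coefficient of $n^2$ is the operator in
\eqref{exceptional}, which therefore maps $\sum V_\mu$ into $\bigcap V_\mu$. Both
spaces are $\gl$-submodules of $V$. The first is $V$, and the second is $0$ when
$M$ is proper.
\end{proof}

Suppose that $\dim D=r<\infty$, so that $\gl=\gl(D^*)$. On $\wedge^kD^*$ the
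element $a\otimes d$ acts as $a\wedge\iota_d$, where $\iota_d$ is contraction
with $d$. Thus in $\Gamma(\wedge^kD^*,\sigma)$ we have
\begin{equation}\label{cartan}
t^{\nu-\mu}d\cdot(t^\mu\otimes\omega)
=t^\nu\otimes\big(\nu\wedge\iota_d\omega+\iota_d(\mu\wedge\omega)\big).
\end{equation}
It follows that
$\partial\colon t^\mu\otimes\omega\mapsto t^\mu\otimes\mu\wedge\omega$ commutes
with $W$. Its images are the modules
\[\Gamma(\sigma,k)=\bigoplus_{\mu\in\sigma+G}t^\mu\otimes(\mu\wedge\wedge^{k-1}D^*),
\qquad 1\le k\le r.\]
For $G=\Z^r$ the following theorem is due to S.~Eswara Rao \cite{E1}. The use of
\eqref{exceptional} to prove it follows \cite{LLZ}.

\begin{theorem}\label{finite}
Let $\dim D=r<\infty$.
\begin{itemize}
\item[(1)] If $V$ is a finite-dimensional simple $\gl$-module, not isomorphic to
$\wedge^kD^*$ for any $0\le k\le r$, then $\Gamma(V,\sigma)$ is simple.
\item[(2)] The modules $\Gamma(\sigma,1),\dots,\Gamma(\sigma,r)$ are simple. Every
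nontrivial simple submodule of $\Gamma(\wedge^kD^*,\sigma)$, $0\le k\le r$, is
isomorphic to one of them.
\end{itemize}
\end{theorem}

\begin{proof}
(1) Take a basis $a_1,\dots,a_r\in G$ of $D^*$, with dual basis $d_1,\dots,d_r$.
If $\Gamma(V,\sigma)$ is not simple, then by \eqref{exceptional} all eigenvalues
of $a_i\otimes d_i$ on $V$ are $0$ or $1$. So the highest weight of $V$ has the
form $(1,\dots,1,0,\dots,0)$, and $V$ is an exterior power.

(2) Let $k\ge1$ and $Z_\mu=\mu\wedge\wedge^{k-1}D^*$. Let
$M=\bigoplus t^\mu\otimes V_\mu$ be a submodule of $\Gamma(\wedge^kD^*,\sigma)$,
and suppose that $\mu\ne0$ and $V_\mu\ne0$. The algebra $D^*\otimes\Ker\mu$ kills
$\mu$ and maps onto $\gl(D^*/\C\mu)$, so $Z_\mu\cong\wedge^{k-1}(D^*/\C\mu)$ is a
simple module over it. If $\omega\in V_\mu\setminus Z_\mu$, then $\omega$ has
nonzero image in $\wedge^k(D^*/\C\mu)$, so
$(\mu\otimes d)\omega=\mu\wedge\iota_d\omega$ is a nonzero element of $Z_\mu$ for
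some $d\in\Ker\mu$. By Lemma~\ref{sub}(1), $V_\mu$ therefore meets $Z_\mu$
nontrivially, and so contains it.

Given $0\ne\nu\in\sigma+G$, choose $d$ with $\mu(d)\nu(d)\ne0$, and a nonzero
$\beta\in\wedge^{k-1}D^*$ with $\iota_d\beta=0$. Taking $\omega=\mu\wedge\beta$
in \eqref{cartan} gives $0\ne\nu\wedge\beta\in V_\nu$, whence
$Z_\nu\subset V_\nu$. So every submodule with a nonzero weight contains
$\Gamma(\sigma,k)$. As $0$ is not a weight of $\Gamma(\sigma,k)$, both claims
follow for $k\ge1$. For $k=0$, the map $\partial$ sends a nontrivial simple
submodule isomorphically onto $\Gamma(\sigma,1)$.
\end{proof}

Now suppose that $\dim D=\infty$. For $c\in\C$ let $V^c$ be the one-dimensional
module on which $a\otimes d$ acts as $c\,a(d)$. In $\Gamma(V^c,\sigma)$ we have
\[t^{\nu-\mu}d\cdot t^\mu=((1-c)\mu+c\nu)(d)\,t^\nu.\]
This module is simple if $c\notin\{0,1\}$, by Lemma~\ref{sub}(2). For
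$c\in\{0,1\}$ the formula shows that it is simple if $\sigma\notin G$. If
$\sigma\in G$, it shows that the composition factors are the trivial module and,
respectively,
\[\Gamma(\sigma,1)=\Gamma(V^0,\sigma)/\C t^0,\qquad
\Gamma(\sigma,\infty)=\bigoplus_{\nu\ne0}\C t^\nu\subset\Gamma(V^1,\sigma).\]

\begin{lemma}\label{trace}
Let $D'$ be an infinite-dimensional subspace of $D$. On a finite-dimensional
module over $E\otimes D'$, each $a\otimes d$ acts as $a(d)C$, for one fixed
operator $C$.
\end{lemma}

\begin{proof}
Let $0\ne d\in D'$, and let $a\in E$ satisfy $a(d)=0$ and $a(D')\ne0$. By
non-degeneracy we can successively choose $a_i\in E$ and $d_i\in D'$, $i\in\N$,
with $a_1=a$, $d_2=d$ and $a_i(d_j)=\delta_{ij}$. So $a\otimes d$ lies in a copy
of $\mathfrak{sl}_n$ for arbitrarily large $n$, and acts as zero. These $a$ span
$\{a\in E\mid a(d)=0\}$. Hence for all $a\in E$ the element $a\otimes d$ acts as
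$a(d)C_d$, for some operator $C_d$. If $d,d'$ are linearly independent, choose
$a$ with $a(d)=a(d')=1$. Then $a\otimes(d-d')$ acts as zero, so $C_d=C_{d'}$.
Thus all the $C_d$ are equal.
\end{proof}

\begin{theorem}\label{infinite}
Let $\dim D=\infty$, and let $V$ be a simple $\gl$-module. Every nontrivial simple
Harish-Chandra submodule $M$ of $\Gamma(V,\sigma)$ is isomorphic to a submodule
or a quotient of some $\Gamma(V^c,\sigma)$.
\end{theorem}

\begin{proof}
If $M=\Gamma(V,\sigma)$, then $\dim V<\infty$, and $V\cong V^c$ by
Lemma~\ref{trace}. So we may assume \eqref{exceptional}. Let $\mu\ne0$ be a
weight of $M$. By Lemmas~\ref{sub}(1) and~\ref{trace}, there are
$0\ne v\in V_\mu$ and $c\in\C$ with $(a\otimes d')v=c\,a(d')v$ for all $a\in E$
and $d'\in\Ker\mu$.

If $c\ne0$, then \eqref{exceptional} gives $(a\otimes d)v=a(d)v$ for all $d\in D$
and all $a\in G\setminus\C\mu$. These $a$ generate $G$, so $V\cong V^1$.

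If $c=0$, choose $d_0$ with $\mu(d_0)=1$ and put $v_a=(a\otimes d_0)v$. Then
$(a\otimes d)v=\mu(d)v_a$. For $a,b\in G$ put
$B_d(a,b)=(b\otimes d)v_a-a(d)v_b$. Applying $[b\otimes d,a\otimes d_0]$ to $v$
gives $B_d(a,b)=\mu(d)B_{d_0}(b,a)$. In particular the biadditive map $B_{d_0}$
is symmetric. It vanishes on the diagonal by \eqref{exceptional}, so $B_d=0$ for
all $d$. It follows that
\[\big((\mu+a)(d)+b\otimes d\big)(v+v_a)=(\mu+a)(d)\,(v+v_{a+b}).\]
Hence $t^{\mu+a}\mapsto t^{\mu+a}\otimes(v+v_a)=t^ad_0\cdot(t^\mu\otimes v)$ is a
nonzero homomorphism $\Gamma(V^0,\sigma)\to M$.
\end{proof}

\section{Classification of simple bounded modules}\label{bdd}

Until Theorem~\ref{bounded} the pair $(G,D)$ may be degenerate.

\begin{lemma}\label{PI}
A bounded $W$-module $M$ is killed by a nonzero element of $U(\w(a,d))$.
\end{lemma}

\begin{proof}
Choose $l\in\N$ with $2l>(\dim M_\mu)^2$ for all $\mu$. Put $q_i=e_{-3^i}e_{3^i}$
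and
\[u=\sum_{\tau\in S_{2l}}\sgn(\tau)\,
[q_{\tau(1)},q_{\tau(2)}]\cdots[q_{\tau(2l-1)},q_{\tau(2l)}].\]
This expression is multilinear and alternating in $q_1,\dots,q_{2l}$, which act
on each $M_\mu$ by linearly dependent operators. So $uM=0$.

The symbol of $u$ in $S^{3l}(\w)$ is $2^ll!$ times the Pfaffian of the
skew-symmetric matrix with entries
\[p_{ij}=\sum_{x=\pm3^i,\ y=\pm3^j}(y-x)\,e_{x+y}e_{-x}e_{-y}.\]
The integers $\pm3^i$ and $\pm3^i\pm3^j$, $i<j$, are pairwise distinct. Set
$e_n=1$ if $n$ has the form $\pm3^i$ or $3^{2i-1}+3^{2i}$, and $e_n=0$ otherwise.
Then the nonzero entries above the diagonal are exactly $p_{12},p_{34},\dots$. So
the Pfaffian is nonzero, and $u\ne0$.
\end{proof}

Let $J_k=\prod_{i<j}J_{ij}$, where $J_{ij}$ is the ideal of $A_k$ generated by
all $t_i^b-t_j^b$, $b\in G$. In particular $J_1=A$. Each $J_{ij}$ is $W$-stable,
and hence so is $J_k^pW^{\otimes k}$.

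\begin{lemma}\label{ideal}
Let $\mathcal I$ be a two-sided ideal of $U(W)$ that contains a nonzero element
$u$ of some $U(\w(a,d))$. Then $\overline{J_k^pW^{\otimes k}}\subset\mathcal I$
for some $k,p\in\N$.
\end{lemma}

\begin{proof}
We may assume that $u$ has PBW degree $k\ge1$. Up to terms of lower degree,
$u=\overline{P\,d^{\otimes k}}$ for a nonzero symmetric $P\in A_k$. Consider the
ideal
\[I=\{F\in A_k\mid\overline{FW^{\otimes k}}\subset\mathcal I\}.\]
We first show that $\Delta^{12}P\in I$, where $\Delta=\prod_{i<j}(t_i^a-t_j^a)$.

Divide $\{1,\dots,2k\}$ into the $k$ blocks $\{2i-1,2i\}$. Put
$n_{\alpha\beta}=2$ if $\alpha,\beta$ lie in the same block, and
$n_{\alpha\beta}=3$ otherwise. For $f_i\in A$ and $d_i\in D$ let
\[\xi=\prod_{1\le\alpha<\beta\le2k}(t_\alpha^a-t_\beta^a)^{n_{\alpha\beta}}\cdot
(d\otimes f_1d_1\otimes\dots\otimes d\otimes f_kd_k)\in W^{\otimes2k}.\]
Apply $\ad\overline\xi$ to a product $w_1\cdots w_l$ of $l\le k$ elements of $W$.
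The Leibniz rule gives one term for each way of assigning the $2k$ positions of
$\xi$ to the $l$ factors. Suppose that some factor receives positions from
different blocks. Then two such positions $\alpha,\beta$ act on it consecutively.
Since $\xi$ is divisible by $(t_\alpha^a-t_\beta^a)^3$, the term vanishes by
Lemma~\ref{diff}(2). So in any remaining term $l=k$, and each factor receives
exactly one block.

In particular $\ad\overline\xi$ kills the lower terms of $u$. Consider the term
of $(\ad\overline\xi)\overline{P\,d^{\otimes k}}$ in which the $i$th block acts
on the $i$th factor for all $i$. By Lemma~\ref{diff}(3), both variables
$t_{2i-1},t_{2i}$ in the cubic factors of $\xi$ become $t_i$. So this term is
$\overline\zeta$, where
\[\zeta=\Delta^{12}P\cdot(x_1\otimes\dots\otimes x_k),\qquad
x_i=-2t^{2a}f_i\,(d_i+a(d_i)d).\]
As $P$ is symmetric, the other terms are obtained by permuting the tensor factors
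of $\zeta$. By Lemma~\ref{diff}(1), exchanging two adjacent factors of an element
of $\Delta^2W^{\otimes k}$ does not change its image in $U(W)$. Therefore
$k!\,\overline\zeta=(\ad\overline\xi)u\in\mathcal I$. The tensors
$x_1\otimes\dots\otimes x_k$ span $W^{\otimes k}$, so $\Delta^{12}P\in I$. In
particular $I\ne0$.

For $d'\in D$ let $d'_{(i)}$ be the derivation $d'$ of the $i$th factor of $A_k$.
By \eqref{leibniz}, $I$ is stable under $\sum_it_i^b\,d'_{(i)}$ for every
$b\in G$. It is then stable under $A_k$-linear combinations of these operators,
and among them is
\[\sum_{i=1}^k\prod_{j\ne s}(t_i^{b_j}-t_j^{b_j})\,d'_{(i)}
=\prod_{j\ne s}(t_s^{b_j}-t_j^{b_j})\,d'_{(s)}\]
for any $s$ and any $b_j\in G$. Thus $J_k\,d'_{(s)}(I)\subset I$ for all $s$ and
$d'$. Lemma~\ref{sat} for the pair $(G^k,D^k)$ gives $J_k^p\subset I$.
\end{proof}

\begin{theorem}\label{embed}
Every nontrivial simple bounded $W$-module $M$ embeds in $\Gamma(V,\sigma)$ for
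some simple $\gl$-module $V$ and some $\sigma\in D^*$. If $\dim D<\infty$, then
$V$ can be taken finite-dimensional.
\end{theorem}

\begin{proof}
Let $\sigma\in\Supp M$. For $\nu\in\sigma+G$ and $d\in D$, define a linear map
$T_{\nu,d}\colon M\to M_\nu$ by $T_{\nu,d}v=t^{\nu-\mu}d\cdot v$ for
$v\in M_\mu$. By \eqref{bracket},
\[T_{\nu,d}\circ(t^b-1)d'
=t^bd'\circ T_{\nu-b,d}+b(d)\,T_{\nu,d'}-(\nu-b)(d')\,T_{\nu,d}.\]
So the common kernel $K$ of these maps is a $\g$-submodule, and $K\ne M$ because
$WM\ne0$. Since $W=\g\oplus D$, any nonzero weight vector generates $M$ over
$\g$. Hence there is a surjection $\pi\colon M\to V$ onto a simple $\g$-module
with $\pi(K)=0$.

\smallskip
\noindent\emph{Claim.} If $H$ is a finitely generated subgroup of $G$, then
$V_H=\pi(M_{\sigma+H})$ is finite-dimensional.
\smallskip

By Lemmas~\ref{PI} and~\ref{ideal}, $\overline{J_k^pW^{\otimes k}}M=0$ for some
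$k,p\in\N$. Fix $p$ and take $k$ minimal. Then $k\ge2$, and
$\overline{J_{k-1}^pW^{\otimes(k-1)}}M$ is a nonzero submodule, hence equal to
$M$. So $M_\mu$ is spanned by vectors $\overline\eta v$, where
$\eta\in J_{k-1}^pW^{\otimes(k-1)}$ and $v\in M$ are weight vectors whose weights
add up to $\mu$. Let $a\in G$ and $q=p(k-1)$, and expand
\[\prod_{j=2}^k(1-t_1^{-a}t_j^a)^p=\sum_{i=0}^qt^{-ia}\otimes F_i.\]
Here $F_i\in A_{k-1}$ has weight $ia$, and $F_0=1$. The product of this element
with $t^{\nu-\mu}d\otimes\eta$ lies in $J_k^pW^{\otimes k}$. Therefore
\[\sum_{i=0}^qt^{\nu-\mu-ia}d\cdot\overline{F_i\eta}\,v=0
\qquad\text{for all }\nu\text{ and }d,\]
that is, $\sum_i\overline{F_i\eta}\,v\in K$. We obtain the recurrence
\[\pi(M_\mu)\subset\pi(M_{\mu+a})+\dots+\pi(M_{\mu+qa})
\qquad(\mu\in\sigma+G,\ a\in G).\]
Use it repeatedly with $a=\pm a_i$, where $a_1,\dots,a_s$ is a $\Z$-basis of $H$.
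It shows that $V_H$ is the sum of the spaces
$\pi(M_{\sigma+n_1a_1+\dots+n_sa_s})$ with $0\le n_i<q$. This proves the claim.

Next we show that $\n V=0$. Otherwise $\n V=V$, so a nonzero $v\in V$ satisfies
$v=zv$ for some $z\in\n U(\g)$. Let $\g_H$ and $\n_H$ be the analogues of $\g$
and $\n$ in $W(H,D)$. Choose a finitely generated $H\ne0$ with $v\in V_H$ and
$z\in\n_HU(\g_H)$. By Lemma~\ref{jets}, $z$ kills every composition factor of the
$\g_H$-module $V_H$. So $z$ is nilpotent on $V_H$, which contradicts $zv=v$.

Thus $V$ is a simple $\gl$-module. Writing $t^ad=d+(t^a-1)d$, we get
\begin{equation}\label{pi}
\pi(t^ad\cdot v)=(\mu(d)+a\otimes d)\pi(v)\qquad(v\in M_\mu).
\end{equation}
So the maps $v\mapsto t^\mu\otimes\pi(v)$, $v\in M_\mu$, define a nonzero
homomorphism $M\to\Gamma(V,\sigma)$, which is injective because $M$ is simple. If
$\dim D<\infty$, choose a finitely generated $H$ that spans $E$ and has
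$V_H\ne0$. Then $V_H$ is $\gl$-stable, so $V=V_H$.
\end{proof}

\begin{theorem}\label{bounded}
Let $(G,D)$ be non-degenerate. Up to isomorphism, the simple bounded $W$-modules
are the one-dimensional trivial module and the following, where $\sigma\in D^*$.
\begin{itemize}
\item[(1)] If $\dim D=r<\infty$: the modules $\Gamma(V,\sigma)$, where $V$ is a
finite-dimensional simple $\gl$-module with $V\not\cong\wedge^kD^*$ for
$0\le k\le r$; and the modules $\Gamma(\sigma,k)$ with $1\le k\le r$.
\item[(2)] If $\dim D=\infty$: the modules $\Gamma(V^c,\sigma)$ with
$\sigma\notin G$ or $c\notin\{0,1\}$; and the modules $\Gamma(\sigma,1)$ and
$\Gamma(\sigma,\infty)$ with $\sigma\in G$.
\end{itemize}
\end{theorem}

\begin{proof}
These modules are bounded, and they were shown to be simple in
Section~\ref{tensor}. The list is complete by Theorems~\ref{embed}, \ref{finite}
and~\ref{infinite}.
\end{proof}

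\section{Classification of simple Harish-Chandra modules}\label{hc}

In this section $(G,D)$ is non-degenerate.

A decomposition $G=G_0\oplus\Z b$ with $b\ne0$ gives $W=W^-\oplus W^0\oplus W^+$,
where $W^0=\C[G_0]\otimes D$ and $W^\pm$ is spanned by the $t^ad$ with
$a\in G_0\pm\N b$. Let $X$ be a simple weight $W^0$-module, and let $W^+$ act on
it by zero. The induced module $U(W)\otimes_{U(W^0\oplus W^+)}X$ has a unique
simple quotient $L(X,G_0,b)$. This quotient contains $X$, and it is trivial
exactly when $X$ is trivial.

We begin with the Witt algebra, whose weights are the eigenvalues of $e_0$. A
$\w$-module is \emph{smooth} if each vector is killed by $e_n$ for all large $n$.

\begin{lemma}\label{witt}
Let $Y$ be a Harish-Chandra $\w$-module with weights in $\sigma+\Z$, and let
$\lambda,\mu$ be nonzero elements of $\sigma+\Z$.
\begin{itemize}
\item[(1)] If $Y$ is bounded, then $\dim Y_\lambda=\dim Y_\mu$.
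\item[(2)] If $Y$ is smooth, then $\dim Y_{\lambda-1}\ge\dim Y_\lambda$, and
$Y_{\sigma+n}=0$ for all large $n$.
\item[(3)] For every $N$ there is $n(N)\in\N$, depending only on $N$, such that if
$Y$ is smooth and $Y_\lambda\ne0$, then $\dim Y_{\lambda-n}>N$ for all
$n\ge n(N)$.
\end{itemize}
\end{lemma}

\begin{proof}
(1) Use induction on $\dim Y_\lambda+\dim Y_\mu$. If this is positive, some simple
subquotient $Y'/Y''$ has $\lambda$ or $\mu$ as a weight. By
Theorem~\ref{bounded} with $r=1$, it has both, with multiplicity one. Apply the
induction hypothesis to $Y''$ and $Y/Y'$.

(2) Let $k\in\N$ and $v\in Y$. Since $[e_{-k},e_{jk}]=(j+1)k\,e_{(j-1)k}$,
smoothness and downward induction on $j$ show that
\begin{equation}\label{descent}
e_{jk}e_{-k}v=0\ \text{ for all }j\ge1\quad\Longrightarrow\quad
e_{jk}v=0\ \text{ for all }j\ge0.
\end{equation}
The conclusion includes $e_0v=0$. Taking $k=1$, we see that $e_{-1}$ is injective
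on $Y_\lambda$. For large $k$, all $e_n$ with $n\ge k$ kill $Y_\sigma$. Then
\eqref{descent} gives $e_0Y_{\sigma+k}=0$, so $Y_{\sigma+k}=0$.

(3) Let $R(h)$ be the simple $\w$-module with highest weight $h$. The number
$r_n(h)=\dim R(h)_{h-n}$ is the rank of the Shapovalov matrix at level $n$, whose
entries are polynomials in $h$. So the set $\{h\ne0\mid r_n(h)\le N\}$ is finite
or equal to $\C\setminus\{0\}$. Let $h\ne0$. By \eqref{descent}, a nonzero weight
vector of $R(h)$ killed by $e_{-1}$ would be a highest weight vector of weight
$0$, which is impossible. So $r_n(h)$ is nondecreasing in $n$, and it is
unbounded by (1). Our sets therefore decrease with $n$ and have empty
intersection. Hence the set is empty for some $n=n(N)$.

By (2), a simple subquotient of $Y$ having the weight $\lambda$ is some $R(h)$,
where $h-\lambda$ is a nonnegative integer. Also $h\ne0$, since $R(0)$ is
trivial. Thus $\dim Y_{\lambda-n}\ge r_{h-\lambda+n}(h)>N$ for $n\ge n(N)$.
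\end{proof}

Let $M$ be a simple Harish-Chandra $W$-module. Put $m(\mu)=\dim M_\mu$ and
\[G^+=\{a\in G\setminus\{0\}\mid
\text{for each }\mu\in D^*,\ m(\mu+na)=0\text{ for all large }n\}.\]
The dimension count in the next proof goes back to \cite{Mat}.

\begin{lemma}\label{ray}
Let $a\in G$. If $m$ is unbounded on some ray $\lambda-\N a$, then $a\in G^+$.
\end{lemma}

\begin{proof}
Choose $d$ with $a(d)=1$. The vectors of $M_{\lambda+\Z a}$ killed by $e_j$ for
all large $j$ form a smooth $\w(a,d)$-submodule $Y$. For $n\ge1$, the Lie algebra
generated by $e_n$ and $e_{n+1}$ contains $e_j$ for all large $j$. So $Y$
contains the kernel of
\[(e_n,e_{n+1})\colon M_{\lambda-na}\to M_\lambda\oplus M_{\lambda+a}.\]
Hence $Y$ is unbounded, and it contains a weight vector $v$ with $e_0v\ne0$.

Let $g\in G$ and $d'\in\{d\}\cup\Ker a$, and put $x_n=t^{g+na}d'$. Then
\[[e_j,x_n]=\big(g(d)+n-j\,a(d')\big)x_{n+j}.\]
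It follows that the vectors of $Y$ killed by $x_j$ for all large $j$ form a
submodule $Y'$. It also follows that $Y\cap\Ker x_n\subset Y'$ for every integer
$n\ne-g(d)$. As $x_n$ maps $M_{\lambda-na}$ into the fixed space
$M_{\lambda+g}$, the module $Y/Y'$ is bounded. It is also smooth, so by
Lemma~\ref{witt}(3) it has no nonzero weight. Thus $v\in Y'$.

We have shown that for each $g\in G$ and $d'\in D$, the vector $v$ is killed by
$t^{g+na}d'$ for all large $n$. By \eqref{bracket}, the vectors with this
property form a $W$-submodule, which must be $M$. So every $M_{\mu+\Z a}$ is a
smooth $\w(a,d)$-module, and $a\in G^+$ by Lemma~\ref{witt}(2).
\end{proof}

The subgroup $G_0$ below is the subgroup of bounded directions used in
\cite{GLZ,LX}. We obtain it from an ordering of $G$.

\begin{theorem}\label{hw}
If the simple Harish-Chandra module $M$ is not bounded, then $M\cong L(X,G_0,b)$
for some decomposition $G=G_0\oplus\Z b$ and some nontrivial simple bounded
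$W^0$-module $X$.
\end{theorem}

\begin{proof}
Fix a weight $\lambda\ne0$ of $M$. For $a\ne0$ we apply Lemma~\ref{witt} to the
$\w(a,d)$-modules $M_{\mu+\Z a}$, choosing $d$ so that the one or two nonzero
weights in question do not vanish on it. This gives:
\begin{itemize}
\item[(i)] if $a\in G^+$, then $m(\lambda-na)>N$ for all $n\ge n(N)$;
\item[(ii)] if $-a\notin G^+$, then $m(\mu-a)\ge m(\mu)$ for all
$\mu\notin\{0,a\}$.
\end{itemize}
Indeed, (i) is part (3) of the lemma. For $a\in G^+$, (ii) is part (2). If
neither $a$ nor $-a$ lies in $G^+$, then $M_{\mu+\Z a}$ is bounded by
Lemma~\ref{ray}, and (ii) is part (1).

Let $S=\{a\in G\mid -a\notin G^+\}$. By (i) and (ii), $a\in S$ if and only if
$m(\mu-a)\ge m(\mu)$ for all but finitely many $\mu$. So $S$ is closed under
addition. By (i) we have $G^+\subset S$, and hence $G=S\cup(-S)$. Therefore
$G_0=S\cap(-S)$ is a subgroup, and $G/G_0$ is a totally ordered group whose
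positive elements are the classes of the elements of $G^+$. By (ii), $m$ is
constant on the nonzero elements of each coset of $G_0$. As $M$ is unbounded,
$G_0\ne G$.

Let $c\in G^+\setminus\{\lambda\}$, and put $n=n(m(\lambda-c))$. Given
$a\in G^+$, choose $j\in\{n,n+1\}$ with $ja\ne\lambda$. Then
$m(\lambda-ja)>m(\lambda-c)$ by (i), so $c-ja\notin S$ by (ii). Thus $(n+1)a>c$
in $G/G_0$ for every positive $a$. The interval $[0,c]$ therefore has at most
$n+1$ elements, since the smallest gap $a$ among $n+2$ of them would satisfy
$(n+1)a\le c$. (The case $c=\lambda$ is covered by passing to $2c$.) So all
intervals of $G/G_0$ are finite, and $G/G_0$ is generated by its least positive
element. Hence $G=G_0\oplus\Z b$ with $b\in G^+$.

For large $i$, the coset $\lambda+ib+G_0$ does not contain $0$ and
$m(\lambda+ib)=0$, so $m$ vanishes on this coset. Let $X=M_{\lambda+ib+G_0}$ for
the largest $i$ such that this space is nonzero. Then $X$ is bounded and
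$W^+X=0$. By the PBW theorem $X$ is a simple $W^0$-module, so
$M\cong L(X,G_0,b)$. Since $M$ is nontrivial, so is $X$.
\end{proof}

The polynomiality argument in the last part of the next proof is that of
\cite{BB,BZ}.

\begin{theorem}\label{hwHC}
Let $G=G_0\oplus\Z b$ with $b\ne0$, and let $X$ be a nontrivial simple bounded
$W^0$-module. Then $M=L(X,G_0,b)$ is not bounded. It is a Harish-Chandra module
if and only if $\dim D<\infty$.
\end{theorem}

\begin{proof}
Let $\lambda\ne0$ be a weight of $X$, and choose $d$ with $b(d)=1$ and
$\lambda(d)\ne0$. The $\w(b,d)$-module $M_{\lambda+\Z b}$ is smooth, so it is not
bounded, by Lemma~\ref{witt}(3).

Suppose that $\dim D=\infty$, and put $\mu=\lambda-b$. Lemma~\ref{witt}(1),
applied to the lines through $\lambda$, shows that every nonzero element of
$\lambda+G_0$ is a weight of $X$. The set $G_0-b$ spans the infinite-dimensional
space $E$. So for any $s$ there are $a_1,\dots,a_s\in G_0-b$ and
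$d_1,\dots,d_s\in\Ker\mu$ with $a_i(d_j)=\delta_{ij}$. Choose
$0\ne v_j\in X_{\mu-a_j}$. Since $t^{-a_i}d_i\in W^+$ kills $v_j$, we have
\[t^{-a_i}d_i\cdot t^{a_j}d_j\cdot v_j=2\delta_{ij}\,d_jv_j=-2\delta_{ij}v_j.\]
So the $s$ vectors $t^{a_j}d_j\cdot v_j\in M_\mu$ are linearly independent, and
$\dim M_\mu=\infty$.

Suppose that $\dim D<\infty$. Theorem~\ref{embed} for the pair $(G_0,D)$ gives a
map $\pi\colon X\to V$ with $\dim V<\infty$ that is injective on weight spaces
and satisfies \eqref{pi}. If $G_0=0$, take $V=X$ instead. Fix a weight vector
$v\in X$, elements $d_1,\dots,d_s\in D$, and integers $i_1,\dots,i_s$ with sum
$0$. We claim that
\begin{equation}\label{poly}
G_0^s\to V,\qquad(g_1,\dots,g_s)\mapsto
\pi\big(t^{i_1b+g_1}d_1\cdots t^{i_sb+g_s}d_s\cdot v\big)
\end{equation}
is the restriction of a polynomial map $(D^*)^s\to V$ of degree at most $s$. If
all $i_j$ are $0$, this follows from \eqref{pi}. Otherwise move a factor with
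$i_j>0$ to the right, where it kills $v$. By \eqref{bracket}, each commutator
gives words of length $s-1$ with coefficients of degree at most $1$. The claim
follows by induction on $s$.

Now let $\mu\in\lambda-nb+G_0$ with $n\ge1$. For $v\in M_\mu$, consider the
functions \eqref{poly} with $i_j\in\N$, $\sum i_j=n$, and the $d_j$ taken from a
fixed basis of $D$. There are finitely many of them. By the claim they are
polynomials of degree at most $2n$, because $v$ is a sum of words of length at
most $n$ in $W^-$ applied to $X$. If they all vanish, then $U(W^+)v$ has no
component in $X$. By the PBW theorem neither has $U(W)v$, so $v=0$. Thus $M_\mu$
embeds in a finite-dimensional space of functions.
\end{proof}

We can now state the main theorem.

\begin{theorem}[{\cite[Theorem 5.12]{LX}}]\label{main}
Let $W=W(G,D)$ be a simple generalized Witt algebra. Up to isomorphism, its
simple Harish-Chandra modules are exactly the following, where $\sigma\in D^*$.

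If $\dim D=r<\infty$, the bounded ones are
\begin{itemize}
\item[(1)] $\Gamma(V,\sigma)$, where $V$ is a finite-dimensional simple
$\gl$-module and $V\not\cong\wedge^kD^*$ for $0\le k\le r$;
\item[(2)] $\Gamma(\sigma,k)$, where $1\le k\le r$;
\item[(3)] the one-dimensional trivial module;
\end{itemize}
and the unbounded ones are
\begin{itemize}
\item[(4)] $L(X,G_0,b)$, where $G=G_0\oplus\Z b$, $b\ne0$, and $X$ is a nontrivial
simple bounded $W^0$-module.
\end{itemize}

If $\dim D=\infty$, all of them are bounded, and they are
\begin{itemize}
\item[(1)] $\Gamma(V^c,\sigma)$, where $c\in\C$, and $\sigma\notin G$ or
$c\notin\{0,1\}$;
\item[(2)] $\Gamma(\sigma,1)$ and $\Gamma(\sigma,\infty)$, where $\sigma\in G$;
\item[(3)] the one-dimensional trivial module.
\end{itemize}
\end{theorem}

\begin{proof}
Combine Theorems~\ref{bounded}, \ref{hw} and~\ref{hwHC}.
\end{proof}

\begin{remark}
The condition that $X$ be nontrivial is implicit in \cite{LX}. The modules $X$ in
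(4) are also determined by the results above. If $G_0=0$, they are the nonzero
characters of $D$. Otherwise Theorem~\ref{embed} embeds $X$ in a tensor module
$\Gamma(V,\sigma)$ over $W^0$, with $V$ simple and finite-dimensional. Let $E_0$
be the span of $G_0$, and let $D_0=\bigcap_{g\in G_0}\Ker g$. The abelian ideal
$E_0\otimes D_0$ of $E_0\otimes D$ is spanned by commutators, so it kills $V$ by
Lie's theorem. Hence for $d\in D_0$ the element $t^gd$ acts as multiplication by
$\sigma(d)t^g$. If $\sigma(D_0)\ne0$, this forces $X=\Gamma(V,\sigma)$. If
$\sigma(D_0)=0$, then $X$ is a module over $W(G_0,D/D_0)$, and it appears in
Theorem~\ref{bounded}.
\end{remark}

\begin{example}
For $G=\Z$ and $D=\C$, Theorem~\ref{main} is Mathieu's theorem \cite{Mat} at
central charge zero. For $G=\Z^r$ and $D=\C^r$ it is the classification of
\cite{MZ,BF1}. If $G$ has no quotient isomorphic to $\Z$, then every simple
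Harish-Chandra module is bounded. For $G=\Q$ this is the centerless case of
\cite{M}.
\end{example}

\end{document}
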